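\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\homdim}{homdim}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}

\title[Complexity for Arbitrary Windows]{Complexity of Cut-and-Project Sets with Arbitrary Windows}
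\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a lower bound for the complexity function of a model set which holds for every window with boundary of measure zero. The physical group is any locally compact second countable group and the internal group $H$ is any Lie group. For windows with finite stabilizer the bound is $\eta(r)^{-2\dim(H)}$, where $\eta(r)$ is the least norm of an averaging operator of radius $r$. This determines the least growth exponent over all windows for $\SL_n$ over totally real fields, $n\geq 3$, and for the Lubotzky--Phillips--Sarnak rotations. In $\RR^n\times\RR^d$ every window has complexity at least $r^{nd-o(1)}$ for almost every lattice, so that polytopes are optimal. We also determine the growth of the patch entropy for a class of fractal windows.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the number of local patterns in a model set, and about how far this number can be pushed down by the choice of the window.

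The known formulas for this number, due to Julien \cite{Julien}, Koivusalo and Walton \cite{KW,Walton} and Kaiser \cite{Kaiser}, require a polytopal window and an abelian or two-step nilpotent group. They are proved by counting the regions of a hyperplane arrangement. We give a method which needs no hyperplanes and no smoothness. It shows that the factor $\dim(H)$ in these formulas is forced by the internal group $H$, whatever the window looks like.

\subsection{Complexity in the Euclidean case}
Let $\Gamma$ be a lattice in a product $G\times H$ which projects injectively to $G$ and densely to $H$. We call $(G,H,\Gamma)$ a \emph{scheme} and write $\gamma=(\gamma_G,\gamma_H)$ for $\gamma\in\Gamma$. A \emph{window} is a relatively compact Borel set $W\subset H$ with non-empty interior whose boundary has measure zero. It defines the \emph{model set}
\[
\Lambda=\Lambda(G,H,\Gamma,W):=\{\gamma_G\mid \gamma\in\Gamma,\ \gamma_H\in W\}.
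\]

\begin{Definition}[Complexity function]
Let $B_r\subset G$ be the ball of radius $r$. The \emph{$r$-patches} of $\Lambda$ are the sets $B_r\cap\Lambda\lambda^{-1}$ with $\lambda\in\Lambda$, and $p(r)$ is their number.
\end{Definition}

Let $G=\RR^n$ and $H=\RR^d$; see \cite{BG,LP} for background. If $W$ is a polytope, then $p(r)$ grows like an integer power of $r$, which is $r^{nd}$ for a generic lattice \cite{Julien,KW,Walton}. Other windows can have far fewer patches. Rauzy's fractal \cite{Rauzy} is a window with $n=1$ and $d=2$ for which $p(r)\asymp r$. For general windows we know of no earlier lower bound beyond the order $r^n$, compare \cite{HKSW}. In particular it was not clear whether some shape could have low complexity for a typical lattice.

\subsection{Complexity beyond the Euclidean case}
Model sets in non-abelian groups were introduced by Bj\"orklund, Hartnick and Pogorzelski \cite{BHP}. Their complexity was first studied by Kaiser.

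\begin{Theorem}[Kaiser, {\cite{Kaiser}}]\label{Thm:Kaiser}
Let $G$ and $H$ be homogeneous Lie groups, with $H$ at most two-step nilpotent. Let $W$ be a convex polytope whose bounding hyperplanes have trivial stabilizers and avoid the projection of $\Gamma$. Then $p(r)\asymp r^{\homdim(G)\dim(H)}$.
\end{Theorem}

The right hand side is the volume of $B_r$ to the power $\dim(H)$. Kaiser names general locally compact groups as the goal. He also shows that for higher nilpotency step translates of hyperplanes need not be hyperplanes. So we ask what can be said for an arbitrary group and an arbitrary window.

\subsection{Results on arbitrary windows}
Let $G$ be a locally compact second countable (lcsc) group and let $H$ be a Lie group with Haar measure $\mu$. Let $\pi$ be the representation of $G$ by right translations on the square integrable functions of mean zero on $\Omega:=\Gamma\backslash(G\times H)$. Set
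\[
\eta(r):=\inf\{\Vert\pi(\beta)\Vert \mid \beta \text{ is a probability measure on } B_r\}.
\]
The \emph{stabilizer} of $W$ is the compact group $K_W:=\{z\in H\mid \mu(W\triangle Wz)=0\}$. It is trivial if $H$ is a homogeneous Lie group.

Each patch has a frequency, see Section~\ref{Sec:Weigh}. The Shannon entropy of the frequencies of the $r$-patches is the \emph{patch entropy} $h(r)$, and $h(r)\leq\log p(r)$. Our lower bounds hold for the entropy, so they are not caused by rare patches.

\begin{Theorem}[Main theorem]\label{Thm:Main}
For every scheme $(G,H,\Gamma)$ and every window $W$,
\[
p(r+1)\geq e^{h(r+1)}\gg\eta(r)^{-2d},\qquad d:=\dim(H)-\dim(K_W).
\]
\end{Theorem}

The lattice need not be uniform. In the following family of examples the theorem gives the least possible exponent.

\begin{Corollary}\label{Cor:SL}
Let $n\geq3$ and let $\mathfrak{o}$ be the ring of integers of a totally real field of degree $m\geq2$. Let $G=\SL_n(\RR)$, $H=\SL_n(\RR)^{m-1}$, $\Gamma=\SL_n(\mathfrak{o})$ and $B_r=\{g\mid \Vert g\Vert<e^r\}$. Then every window with finite stabilizer satisfies
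\[
p(r)\gg\left(r^{-2}e^{nr}\right)^{\dim(H)}.
\]
The box of all elements of $H$ with entries in $(-2,2)$ is such a window, and it satisfies $p(r)\ll e^{nr\dim(H)}$.
\end{Corollary}

Here $B_r$ has volume of order $e^{n(n-1)r}$. So the least exponent is governed by $\eta(r)$ and is smaller than Theorem~\ref{Thm:Kaiser} would suggest.

A rough boundary raises the bound. Fix a left-invariant Riemannian metric on $H$, let $\vert z\vert$ be the distance from $z$ to $e$, and let $D_\delta:=\{z\mid \vert z\vert<\delta\}$.

\begin{Definition}\label{Def:Codim}
A window has \emph{boundary codimension} $\alpha\in(0,1]$ if for small $\delta$ and $z$
\[
\mu(\partial W\cdot D_\delta)\ll\delta^\alpha\quad\text{and}\quad\mu(W\triangle Wz)\gg\vert z\vert^\alpha.
\]
\end{Definition}

Convex bodies in $\RR^d$ have $\alpha=1$ and the Koch snowflake has $\alpha=2-\log4/\log3$, see Example~\ref{Ex:Codim}. Write $v(r)$ for the Haar measure of $B_r$. We call a scheme \emph{Ramanujan} if $v(r)\to\infty$, $v(r+1)\ll v(r)$ and $\eta(r)\leq v(r)^{-1/2+o(1)}$. The rotations of Lubotzky, Phillips and Sarnak give such schemes, see Example~\ref{Ex:LPS}.

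\begin{Corollary}\label{Cor:Ram}
In a Ramanujan scheme every window with finite stabilizer satisfies
\[
p(r)\geq v(r)^{\dim(H)-o(1)}.
\]
The exponent is attained if $H$ is a real algebraic group and $W$ is semialgebraic. If $W$ has boundary codimension $\alpha$, then $h(r)\sim\frac{\dim(H)}{\alpha}\log v(r)$.
\end{Corollary}

For abelian and nilpotent $G$ there is no spectral gap, and Rauzy's example shows that the bound of Corollary~\ref{Cor:Ram} can fail. We prove that a generic rotation and dilation of the window restores it. Call a scheme $(\RR^n,\RR^d,\Gamma)$ \emph{Diophantine} if for every $\epsilon>0$ the non-zero vectors $\xi$ of the dual lattice $\Gamma^\ast$ satisfy
\begin{equation}\label{Eq:Dioph}
\vert\xi_G\vert^n\gg(1+\vert\xi_H\vert)^{-d-\epsilon}.
\end{equation}
Minkowski embeddings of rings of integers are Diophantine, because the norm is bounded below on the non-zero elements of a fractional ideal. This covers the Ammann--Beenker scheme and Rauzy's scheme.

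\begin{Theorem}[Euclidean case]\label{Thm:Euclid}
Let $(\RR^n,\RR^d,\Gamma)$ be Diophantine and let $W$ be any window. For almost every linear similarity $A$ of $\RR^d$, the window $AW$ satisfies
\[
p(r)\geq e^{h(r)}\geq r^{nd-o(1)}.
\]
If $W$ has boundary codimension $\alpha$, then moreover $h(r)\sim\frac{nd}{\alpha}\log r$. For each $W$, the same conclusions hold for $W$ itself and almost every lattice.
\end{Theorem}

Finally let $\HH_k=\RR^{2k}\times\RR$ be the Heisenberg group, with product $(y,t)(y',t')=(y+y',t+t'+\omega(y,y'))$ for the standard symplectic form $\omega$. Its homogeneous dimension is $2k+2$. By a \emph{similarity} of $\HH_k$ we mean an automorphism
\begin{equation}\label{Eq:Sim}
A(y,t)=(sRy,\ s^2t+\langle u,y\rangle),\qquad s>0,\ R\in\mathrm{U}(k),\ u\in\RR^{2k}.
\end{equation}

\begin{Theorem}[Heisenberg case]\label{Thm:Heis}
Let $G=H=\HH_k$ with a homogeneous norm, let $\Gamma=\HH_k(\ZZ[\sqrt2])$ and let $W$ be any window. For almost every similarity $A$, the window $AW$ satisfies $p(r)\geq r^{(\homdim(G)-2)\dim(H)-o(1)}$.
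\end{Theorem}

\subsection{Method of proof}
There are four steps. In Section~\ref{Sec:Weigh} we pass from patches to acceptance domains, as in \cite{Julien,KW,Kaiser}.

In Section~\ref{Sec:Lattice} we show that the projected lattice points have at most the variance of $N$ independent random points of $H$, where $N\asymp\eta(r)^{-2}$. This use of the spectral gap follows \cite{LPS,GGN}. For Theorems~\ref{Thm:Euclid} and~\ref{Thm:Heis} we use Parseval's identity and average over the position of the window, an idea which goes back to Kendall \cite{Kendall}.

In Section~\ref{Sec:Window} we study the pseudometric $\mu(Wz\triangle Wz')$ on $H$. For abelian groups it is the autocorrelation pseudometric of Baake and Moody \cite{BM}. It also underlies the bound $\dim(H)/\alpha$ for amorphic complexity, a different invariant, in \cite{FGJK}. We show that this pseudometric is at least $d$-dimensional between any two small scales.

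The last step, in Section~\ref{Sec:Comb}, shows that about $N^d$ translates of the window select different sets of lattice points. For independent points this would follow from a union bound, as in Dudley \cite{Dudley}. A variance estimate is much too weak for a union bound over so many pairs. We therefore compare only neighbouring translates on each scale and connect the scales by chaining. This needs a doubling property, which a general window lacks, so we first extract a doubling subset of the required size.

\subsection{Limits of the method}
For fractal windows we bound $p(r)$ only from below; the matching upper bound is for $h(r)$. We do not claim that the exponent in Theorem~\ref{Thm:Heis} is optimal, and we do not treat other non-abelian nilpotent groups. The null boundary is used only in the inequality $h(r)\leq\log p(r)$. The lower bounds for $h(r)$ hold for all relatively compact Borel sets of positive measure.

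\subsection{Notation}
The groups $G$ and $H$ are unimodular, since their product contains a lattice. We normalize the Haar measure $\mu_G$ so that $\Omega$ has measure one. The sets $B_r$ may be any increasing family of non-empty, relatively compact Borel sets such that
\begin{equation}\label{Eq:Balls}
UB_rU\subset B_{r+1}\quad\text{for all } r
\end{equation}
for some symmetric open neighbourhood $U$ of the identity. This covers the balls of a proper, compatible, right-invariant metric and the operator norm balls of Corollary~\ref{Cor:SL}.

We write $f\ll g$ if $f\leq Cg$, and $f\asymp g$ if $f\ll g\ll f$. Constants may depend on the scheme and the window but not on $r$, which is always large. A set is \emph{$t$-separated} if distinct points have distance at least $t$. We fix the compact set $L:=\overline{WW^{-1}W}$.

\section{How to weigh patches?}\label{Sec:Weigh}
In this section we define the patch entropy and compare it with the complexity function.

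\begin{Definition}[Acceptance domains]
For $x\in H$ let
\[
\Pi_r(x):=\{\gamma_G\mid\gamma\in\Gamma,\ \gamma_G\in B_r,\ \gamma_Hx\in W\}.
\]
The \emph{$r$-acceptance domains} are the level sets of $\Pi_r$ in $W$. The \emph{frequency} of a domain $F$ is $\mu(F)/\mu(W)$.
\end{Definition}

For $x\in W$ only the elements of the \emph{slab} $\cS_r:=\Gamma\cap(B_r\times WW^{-1})$ can contribute to $\Pi_r(x)$. The translates of a small identity neighbourhood by these elements are disjoint, so \eqref{Eq:Balls} gives
\begin{equation}\label{Eq:Slab}
\vert\cS_r\vert\ll v(r+1).
\end{equation}
In particular there are finitely many domains. In the Euclidean case their frequencies are the usual patch frequencies, see \cite{HKSW}. We list the non-zero frequencies as $f_1\geq f_2\geq\dots$ and set
\[
h(r):=-\sum_if_i\log f_i,\qquad\Phi_r(M):=\sum_{i\leq M}f_i.
\]
The function $h$ is non-decreasing, since the partitions get finer as $r$ grows.

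\begin{Lemma}\label{Lem:Entropy}
We have $\sum_if_i\log i\leq h(r)\leq\log p(r)$.
\end{Lemma}
\begin{proof}
The first inequality follows from $f_i\leq1/i$. For the second, note that $\Pi_r$ is locally constant on the complement in $W$ of the closed null set $\partial W\cup\bigcup_{\gamma\in\cS_r}\gamma_H^{-1}\partial W$. So a domain of positive measure has interior points, and by density it contains some $\gamma_H$. Then $\gamma_G\in\Lambda$ and $\Pi_r(\gamma_H)=B_r\cap\Lambda\gamma_G^{-1}$. Hence there are at most $p(r)$ domains of positive measure.
\end{proof}

\section{Lattice point counting in the mean}\label{Sec:Lattice}
We now estimate the measure of a set $E\subset H$ by counting projected lattice points in a random translate of $E$. The estimates have to be uniform over all Borel sets, because we have no control of the shape of $E$.

\begin{Definition}[Samples]
An \emph{$r$-sample} is a measure $w=\sum_{\gamma\in\Gamma}w_\gamma\delta_{\gamma_H}$ with bounded weights $w_\gamma\geq0$ which vanish unless $\gamma_G\in B_r$. For a Borel set $E\subset L$ of positive measure let
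\[
V_w(E):=\frac1{\mu(E)}\int_L\big\vert w(Ex^{-1})-\mu(E)\big\vert^2\,d\mu(x).
\]
\end{Definition}

\begin{Proposition}[Variance lemma]\label{Prop:Var}
For every probability measure $\beta$ on $B_r$ there is an $(r+1)$-sample $w$ with $V_w(E)\ll\Vert\pi(\beta)\Vert^2$, uniformly in $\beta$ and $E$.
\end{Proposition}
\begin{proof}
Since $\Gamma$ is discrete and projects injectively to $G$, we can shrink $U$ so that $\Gamma\cap(U^2\times LL^{-1})$ is trivial. Then $U\times L$ injects into $\Omega$. Put $\kappa:=\mu_G(U)$. The function
\[
f(g,x):=\sum_{\gamma\in\Gamma}1_U(\gamma_Gg)1_E(\gamma_Hx)
\]
is the indicator function of a subset of $\Omega$ of measure $\kappa\mu(E)$. So $f_0:=f-\kappa\mu(E)$ has mean zero and $\Vert f_0\Vert^2\leq\kappa\mu(E)$. We have
\[
(\pi(\beta)^\ast f_0)(u,x)=\int f_0(ug^{-1},x)\,d\beta(g)=\sum_\gamma\beta(U\gamma_Gu)1_E(\gamma_Hx)-\kappa\mu(E).
\]
Let $w_\gamma:=\kappa^{-2}\int_U\beta(U\gamma_Gu)\,d\mu_G(u)$. This vanishes unless $\gamma_G\in UB_rU\subset B_{r+1}$, and
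\[
w(Ex^{-1})-\mu(E)=\kappa^{-2}\int_U(\pi(\beta)^\ast f_0)(u,x)\,d\mu_G(u).
\]
By the Cauchy--Schwarz inequality,
\[
\mu(E)V_w(E)\leq\kappa^{-3}\Vert\pi(\beta)^\ast f_0\Vert^2\leq\kappa^{-2}\Vert\pi(\beta)\Vert^2\mu(E).\qedhere
\]
\end{proof}

\subsection{Averaging over similarities}
For an automorphism $A$ of $H$ let $\Gamma^A:=\{(\gamma_G,A\gamma_H)\mid\gamma\in\Gamma\}$. The pairs $(\Gamma^A,W)$ and $(\Gamma,A^{-1}W)$ define the same model set and the same frequencies. So we may keep the window fixed and move the lattice.

\begin{Proposition}\label{Prop:VarEuclid}
Let $(\RR^n,\RR^d,\Gamma)$ be Diophantine, let $L'\subset\RR^d$ be compact and let $S,\epsilon>0$. Let $A=sR$, where $\log s$ is uniformly distributed in $[-S,S]$ and $R$ is independent and Haar distributed in a closed subgroup of $\mathrm{O}(d)$ which is transitive on the unit sphere. Then there are $(r+1)$-samples $w_A$ for $\Gamma^A$, with weights $O(r^{-n})$, such that
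\[
\EE\int_{L'}\Big\vert\int f(y+x)\,dw_A(y)-\int f\Big\vert^2dx\ll r^{-n+\epsilon}\Vert f\Vert_2^2
\]
for all bounded Borel functions $f$ supported in $L'$. In particular $\EE\,V_{w_A}(E)\ll r^{-n+\epsilon}$.
\end{Proposition}
\begin{proof}
Fix a smooth function $\phi\geq0$ of integral one supported in $B_1$. Let $c_A$ be the covolume of $\Gamma^A$. The $\Gamma^A$-periodic function
\[
F(g,x):=c_Ar^{-n}\sum_{\gamma\in\Gamma}\phi\Big(\frac{\gamma_G+g}{r}\Big)f(A\gamma_H+x)
\]
has the Fourier coefficients $\hat\phi(r\xi_G)\hat f(s^{-1}R\xi_H)$, $\xi\in\Gamma^\ast$. We give $\gamma$ the weight obtained by averaging $c_Ar^{-n}\phi((\gamma_G+g)/r)$ over $g\in B_1$. The set $B_1\times L'$ maps to the torus with bounded multiplicity. By Jensen's inequality and Parseval's identity, the integral over $L'$ is therefore at most a constant times
\begin{equation}\label{Eq:Parseval}
\sum_{\xi\neq0}\vert\hat\phi(r\xi_G)\vert^2\,\vert\hat f(s^{-1}R\xi_H)\vert^2.
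\end{equation}

We claim that for all $T\geq1$
\begin{equation}\label{Eq:Dual}
\sum_{\xi\neq0,\ \vert\xi_H\vert\leq T}\vert\hat\phi(r\xi_G)\vert^2\ll T^dr^{-n+\epsilon}.
\end{equation}
Consider the $\xi$ for which $\xi_H$ lies in a given ball of radius $T$. By \eqref{Eq:Dioph} their components $\xi_G$ are $\delta$-separated, where $\delta^{-n}\asymp T^{d+\epsilon/n}$. We use $\vert\hat\phi(y)\vert^2\ll(1+\vert y\vert)^{-2n}$ and compare the sum with an integral. The terms with $\vert\xi_G\vert\geq\delta$ then contribute $O((r\delta)^{-n})$. There are $O(1)$ other terms, and if the ball is centred at $0$ the only other term is $\xi=0$. This proves \eqref{Eq:Dual} for $T\leq T_0:=r^n$. For larger $T$, cover the ball by $O((T/T_0)^d)$ balls of radius $T_0$. Each contributes $O(1+T_0^dr^{-n+\epsilon})=O(T_0^dr^{-n+\epsilon})$, and the claim follows.

Since $\vert\hat f\vert\ll\Vert f\Vert_2$, the terms of \eqref{Eq:Parseval} with $\vert\xi_H\vert\leq1$ are covered by \eqref{Eq:Dual}. If $\vert\xi_H\vert>1$, the random vector $s^{-1}R\xi_H$ has density $O(\vert y\vert^{-d})$ and lies in $\{\vert y\vert\geq e^{-S}\vert\xi_H\vert\}$. So the expectation of the remaining terms is at most a constant times
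\[
\int\vert\hat f(y)\vert^2\vert y\vert^{-d}\sum_{1<\vert\xi_H\vert\leq e^S\vert y\vert}\vert\hat\phi(r\xi_G)\vert^2\,dy\ll r^{-n+\epsilon}\Vert f\Vert_2^2.\qedhere
\]
\end{proof}

\begin{Proposition}\label{Prop:VarHeis}
Consider the scheme of Theorem~\ref{Thm:Heis}. In \eqref{Eq:Sim} let $s$ and $R$ be distributed as above, and let $u$ be independent with a smooth, compactly supported density. Then there are $Cr$-samples $w_A$ for $\Gamma^A$ with $\EE\,V_{w_A}(E)\ll r^{-2k+\epsilon}$, where $C$ is a constant.
\end{Proposition}
\begin{proof}
Let $\ast$ denote Galois conjugation. The lattice $\{(b,b^\ast)\mid b\in\ZZ[\sqrt2]^{2k}\}$ is Diophantine. Let $w_b\ll r^{-2k}$ be the weights which Proposition~\ref{Prop:VarEuclid} assigns to it for $sR$. With a one-dimensional bump function $\phi$ as before, let
\[
\nu:=2\sqrt2\,s^2r^{-2}\sum_{c\in\ZZ[\sqrt2]}\phi(c/r^2)\,\delta_{s^2c^\ast},\qquad\nu_0:=\nu-\Leb.
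\]
We give $(b,c)\in\Gamma$ the weight $w_b\,\nu(\{s^2c^\ast\})$. The non-zero vectors dual to the lattice $\{(c,c^\ast)\}$ satisfy $\vert\xi_G\xi_H\vert\gg1$. Poisson summation therefore gives, for each integer $m\geq0$ and all smooth $\psi$ supported in an interval of bounded length,
\begin{equation}\label{Eq:Fibre}
\Big\vert\int\psi\,d\nu_0\Big\vert\leq\sum_{\xi\neq0}\vert\hat\phi(r^2\xi_G)\hat\psi(s^{-2}\xi_H)\vert\ll r^{-2m}\Vert\psi\Vert_{C^{m+2}}.
\end{equation}
In particular $\nu$ has uniformly bounded mass on unit intervals.

Let $f(y)$ be the length of the slice of $E$ over $y\in\RR^{2k}$. Then $\int f=\mu(E)$ and $\Vert f\Vert_2^2\ll\mu(E)$. For $x=(y,t)\in L$ let $E_b\subset\RR$ be the slice over $sRb^\ast+y$, shifted by $-\omega(sRb^\ast,y)$. Then
\[
w_A(Ex^{-1})=\sum_bw_bf(sRb^\ast+y)+\sum_bw_be_b,\qquad e_b:=\nu_0(E_b-t-\langle u,b^\ast\rangle).
\]
Proposition~\ref{Prop:VarEuclid} controls the deviation of the first sum from $\mu(E)$. In the second sum only those $b$ occur for which $\vert b\vert<r+1$ and $b^\ast$ is bounded. There are $O(r^{2k})$ of them, and $\vert b^\ast-b'^\ast\vert\gg1/r$ for $b\neq b'$.

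Fix $s,R,y$ and a smooth, compactly supported function $\chi\geq0$ which equals one on the range of $t$. By Minkowski's inequality $\int e_b^2\chi\,dt\ll\Leb(E_b)$. For $b\neq b'$, push the product of $\chi\,dt$ and the law of $u$ forward under
\[
(t,u)\mapsto(t+\langle u,b^\ast\rangle,\ t+\langle u,b'^\ast\rangle).
\]
The image has a density $\psi$ with bounded support and $\Vert\psi\Vert_{C^j}\ll r^{j+1}$. Hence
\[
\EE\int e_be_{b'}\chi\,dt=\int\nu_0(E_{b'}-t')\int_{E_b}\int\psi(\sigma-\zeta,t')\,d\nu_0(\zeta)\,d\sigma\,dt'.
\]
By \eqref{Eq:Fibre} with $m=2k+3$, this is $O(r^{-2k}\Leb(E_b))$. Altogether $\EE\int(\sum_bw_be_b)^2\chi\,dt\ll r^{-4k}\sum_b\Leb(E_b)$. Integration over $y$ gives $O(r^{-2k}\mu(E))$.
\end{proof}

\section{The geometry of a window}\label{Sec:Window}
In this section we explain where the dimension of $H$ comes from. Set
\[
\rho(z,z'):=\mu(Wz\triangle Wz'),\qquad\rho(z):=\rho(z,e),\qquad N_t:=\{z\mid\rho(z)<t\}.
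\]
Then $\rho$ is a continuous right-invariant pseudometric on $H$, so $\rho(zz')\leq\rho(z)+\rho(z')$. Its open balls are the sets $N_tz$. If $\rho(z)\leq\mu(W)$, then $W$ meets $Wz$, so that $z\in W^{-1}W$ and $Wz\subset L$. In particular $K_W=\{\rho=0\}$ is compact, and each neighbourhood of $K_W$ contains some $N_t$.

\begin{Definition}
A number $a>0$ is \emph{admissible} for $W$ if there are $c\in(0,1]$ and $t_0\in(0,\mu(W)]$ such that
\begin{equation}\label{Eq:Adm}
\mu(N_s)\geq c\,(s/t)^a\mu(N_t)\qquad\text{for }0<t\leq s\leq t_0.
\end{equation}
\end{Definition}

\begin{Proposition}[Dimension lemma]\label{Prop:Dim}
Let $W$ be a window.
\begin{enumerate}
\item If $d=\dim(H)-\dim(K_W)$ is positive, then it is admissible.
\item If $W$ has boundary codimension $\alpha$, then $\dim(H)/\alpha$ is admissible.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) Choose a linear complement to the Lie algebra of $K_W$; it has dimension $d$. Let $\fb$ be an open ball around $0$ in this complement, so small that $(k,X)\mapsto k\exp X$ is a diffeomorphism from $K_W\times3\fb$ onto an open set. Then $\mu(K_W\exp T)\asymp\Leb(T)$ for Borel sets $T\subset\fb$. Choose $t_0$ with $N_{t_0}\subset K_W\exp\fb$. Since $\rho(kz)=\rho(z)$ for $k\in K_W$, we have for $t\leq t_0$
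\[
N_t=K_W\exp T_t,\qquad T_t:=\{X\in\fb\mid\rho(\exp X)<t\}.
\]
Let $2t\leq t_0$ and $X\in T_t$. Then $\exp(2X)=\exp(X)^2\in N_{2t}$, and injectivity on $K_W\times3\fb$ gives $2X\in T_{2t}$. Hence $\Leb(T_{2t})\geq2^d\Leb(T_t)$, and \eqref{Eq:Adm} follows by iteration.

(2) If $x\in W\triangle Wz$, then the connected set $xD_{2\vert z\vert}$ meets both $W$ and its complement, so $x\in\partial W\cdot D_{2\vert z\vert}$. Therefore $\rho(z)\asymp\vert z\vert^\alpha$ near $e$. It follows that $K_W$ is finite and that $\mu(N_t)\asymp t^{\dim(H)/\alpha}$ for small $t$.
\end{proof}

\begin{Example}\label{Ex:Codim}
If $K_W$ is finite, then $\rho(z)\gg\vert z\vert$ near $e$. To see this, use $\rho(z)\geq\rho(z^m)/m$ with $m$ such that $\vert z^m\vert$ has a fixed small order of magnitude. So Lipschitz domains with finite stabilizer have boundary codimension one.

Let $W$ be the Koch snowflake and $Q$ the open triangle spanned by one of its three arcs. The function $1_W\vert_Q$ is not constant along any direction, so it has no sufficiently short period. For each $j$ it is reproduced on $4^j$ disjoint copies of $Q$ scaled by $3^{-j}$. By compactness this gives $\rho(z)\gg(4/9)^j$ for $\vert z\vert\asymp3^{-j}$. Moreover $\partial W$ is covered by $O(4^j)$ discs of radius $3^{-j}$. So $\alpha=2-\log4/\log3$.
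\end{Example}

\section{Growth of the complexity function}\label{Sec:Growth}
In this section we deduce all results of the introduction from the following theorem, whose proof is postponed to Section~\ref{Sec:Comb}.

\begin{Theorem}[Separation theorem]\label{Thm:Sep}
Let $a$ be admissible for $W$. There is a constant $C$, and for each $t\in(0,1]$ there are finitely many Borel sets $E_i\subset L$ of positive measure and numbers $\theta_i\geq0$ with $\sum\theta_i\leq1$, such that every $r$-sample $w$ satisfies
\[
\Phi_r(M)\leq C\Big(Mt^a+\frac1t\sum_i\theta_iV_w(E_i)\Big)\qquad\text{for all }M\geq1.
\]
The data $C$, $E_i$ and $\theta_i$ do not depend on $G$, $\Gamma$, $r$ or $w$.
\end{Theorem}

\subsection{Upper bound of the growth}
The upper bounds hold in every scheme, and the arguments are standard. We use the following theorem of Basu, Pollack and Roy \cite{BPR}: on a fixed real variety of dimension $k$, any $N$ polynomials of bounded degree realize $O(N^k)$ sign vectors.

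\begin{Proposition}\label{Prop:Upper}
Let $W$ be a window.
\begin{enumerate}
\item If $H$ is a real algebraic matrix group and $W$ is semialgebraic, then $p(r)\ll v(r+1)^{\dim(H)}$.
\item If $W$ has boundary codimension $\alpha$, then $h(r)\leq\frac{\dim(H)}\alpha\log v(r+1)+O(1)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) Every $r$-patch is a value of $\Pi_r$ on $W$. This value is determined by the signs of $O(\vert\cS_r\vert)$ polynomials of bounded degree. Now use \eqref{Eq:Slab}.

(2) Let $\delta$ be a small fixed multiple of $v(r+1)^{-1/\alpha}$. Partition $W$ into $O(\delta^{-\dim(H)})$ Borel sets $Q_i\subset x_iD_\delta$. Let $k_i$ be the number of $\gamma\in\cS_r$ for which $\gamma_Hx_iD_\delta$ meets $\partial W$. As $D_\delta$ is connected, $Q_i$ meets at most $2^{k_i}$ acceptance domains. If $\gamma$ is counted in $k_i$, then $\gamma_HQ_i\subset\partial W\cdot D_{2\delta}$. Hence $\sum_ik_i\mu(Q_i)\ll\vert\cS_r\vert\delta^\alpha\ll1$. So the entropy of the acceptance domains, conditioned on the partition $(Q_i)$, is bounded. This gives $h(r)\leq\dim(H)\log(1/\delta)+O(1)$.
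\end{proof}

\subsection{Lower bound of the growth}
The main theorem is trivial for $d=0$. For $d>0$ it follows from Proposition~\ref{Prop:Dim} and the next statement.

\begin{Theorem}\label{Thm:Precise}
Let $a$ be admissible for $W$. Then
\[
\Phi_{r+1}(M)\ll\big(M\eta(r)^{2a}\big)^{1/(a+1)}\quad\text{and}\quad h(r+1)\geq-2a\log\eta(r)-O(1).
\]
\end{Theorem}
\begin{proof}
Write $\eta=\eta(r)$. By Theorem~\ref{Thm:Sep} and Proposition~\ref{Prop:Var}, $\Phi_{r+1}(M)\ll Mt^a+\eta^2/t$ for all $t\in(0,1]$. This forces $\eta>0$, and the choice $t=(\eta^2/M)^{1/(a+1)}$ gives the first claim. With $T:=\eta^{-2a}$, Lemma~\ref{Lem:Entropy} then yields
\begin{align*}
\log T-h(r+1)&\leq\sum_{i\leq T}f_i\log(T/i)=\int_0^{\log T}\Phi_{r+1}(Te^{-s})\,ds\\
&\ll\int_0^\infty e^{-s/(a+1)}\,ds=a+1.\qedhere
\end{align*}
\end{proof}

Corollary~\ref{Cor:Ram} follows at once from Theorem~\ref{Thm:Precise} and Propositions~\ref{Prop:Dim} and~\ref{Prop:Upper}.

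\begin{proof}[Proof of Theorems~\ref{Thm:Euclid} and~\ref{Thm:Heis}]
Let $q=n$ in the Euclidean case and $q=2k$ in the Heisenberg case. Let $a$ be admissible and $0<\epsilon<q/3$. For $r=2^j$ apply Theorem~\ref{Thm:Sep} with $t=r^{-q+2\epsilon}$ to the lattice $\Gamma^A$ and the sample $w_A$ of Proposition~\ref{Prop:VarEuclid} or~\ref{Prop:VarHeis}. Since $E_i$ and $\theta_i$ do not depend on $A$, the random variable
\[
X_j(A):=\frac1t\sum_i\theta_iV_{w_A}(E_i)
\]
has expectation $O(2^{-j\epsilon})$. So $X_j\to0$ almost surely. For $M:=r^{a(q-3\epsilon)}$ we also have $Mt^a\to0$. Hence $\Phi_{Cr}(M)\to0$, and Lemma~\ref{Lem:Entropy} gives $h(Cr)\geq(1-o(1))\log M$. As $h$ is monotone, $\liminf h(r)/\log r\geq a(q-3\epsilon)$, where $r$ now runs through all real numbers.

We let $\epsilon\to0$ and exhaust the range of $s$ and $u$. Thus $\liminf h(r)/\log r\geq aq$ for the window $A^{-1}W$ and almost every $A$. Inversion preserves null sets, so Propositions~\ref{Prop:Dim} and~\ref{Prop:Upper} give all claims on almost every similarity.

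It remains to treat almost every lattice $g\ZZ^{n+d}$, $g\in\mathrm{GL}_{n+d}(\RR)$. The region $\{\vert\xi_G\vert^n<(1+\vert\xi_H\vert)^{-d-\epsilon}\}$ has finite volume. By Siegel's mean value theorem \cite{Siegel} it almost surely contains only finitely many dual vectors. Moreover, almost surely no non-zero vector of the lattice or of its dual has $G$-component zero. So almost every lattice defines a Diophantine scheme. Haar measure is invariant under $g\mapsto\diag(1,A)g$, and $h(r)$ is a Borel function of $g$. The claim therefore follows from Fubini's theorem.
\end{proof}

\subsection{Examples with a spectral gap}
Since $\Gamma$ projects densely to $H$, the representation $\pi$ has no non-zero invariant vectors. So general bounds for such representations apply to it.

\begin{proof}[Proof of Corollary~\ref{Cor:SL}]
We use a special case of \cite[Theorem 1.1]{Oh}. Let $n\geq3$ and let $\pi$ be a unitary representation of $\SL_n(\RR)$ without invariant vectors. For $\SO(n)$-invariant unit vectors $f,f'$ and $g=\diag(g_1,\dots,g_n)$ with $g_1\geq\dots\geq g_n>0$,
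\[
\vert\langle\pi(g)f,f'\rangle\vert\ll(g_1/g_n)^{-1/2}\big(1+\log(g_1/g_n)\big).
\]
Take $g=\diag(T,\dots,T,T^{1-n})$ with $T=e^{r-1}$. Let $\beta$ be the bi-invariant probability measure on $\SO(n)g\SO(n)\subset B_r$. Then $\eta(r)\leq\Vert\pi(\beta)\Vert\ll re^{-nr/2}$, and Theorem~\ref{Thm:Main} gives the lower bound.

Now let $W$ be the box. An entry of a matrix $\gamma\in\cS_r$ is an element of $\mathfrak{o}$ of absolute value at most $e^r$ whose other conjugates are bounded. So only $O(e^{nr})$ different rows occur in these matrices. The condition $\gamma_Hx\in W$ consists of boundedly many affine inequalities in $x$ for each row of $\gamma$, and they depend only on that row. By \cite{BPR} we get $p(r)\ll e^{nr\dim(H)}$.

Finally we check that $K_W$ is finite. Fix a factor of $H$ and an index $j$. There is a point of $\partial W$ at which the entry $(1,j)$ of this factor is $2$ and all other entries lie in $[-1,1]$. Near this point $W$ is given by $ye_j<2$, where $y$ is the first row. If $z\in K_W$ is close to $e$, the half-spaces $ye_j<2$ and $yze_j<2$ agree near a boundary point. So $ze_j=e_j$ in this factor. As the factor and $j$ were arbitrary, $z=e$.
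\end{proof}

\begin{Example}\label{Ex:LPS}
Let $q\equiv1\pmod4$ be prime. Lubotzky, Phillips and Sarnak \cite{LPS} construct a dense free subgroup $G$ of $H=\SO(3)$ of rank $(q+1)/2$ with the following property. In each non-trivial irreducible representation of $H$, the average over the words of length $j$ has norm at most $(j+1)q^{-j/2}$. For the diagonal lattice $\Gamma\subset G\times H$ and the word metric this means $\eta(r)\ll rq^{-r/2}$, so the scheme is Ramanujan. Every window with finite stabilizer has $p(r)\gg r^{-6}q^{3r}$, while semialgebraic windows have $p(r)\ll q^{3r}$.

Windows pulled back from the sphere have $d=2$. Thus if a Jordan measurable subset of the sphere is neither null nor conull, its images under the $N$ rotations in $B_r$ have $\gg N^2/\log^4N$ non-empty Boolean intersections.
\end{Example}

\begin{Example}
Let $G$ be a non-compact connected semisimple Lie group with finite centre and a right-invariant Riemannian metric. If $\pi$ is tempered, the scheme is Ramanujan by the Kunze--Stein inequality \cite{Cowling}.

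If instead $G$ has property (T), there is a compactly supported probability measure which has norm at most $1/2$ in all unitary representations without invariant vectors \cite[Chapter 6]{BHV}. Its convolution powers give $p(r)\gg e^{\kappa\dim(H)r}$ for all schemes over $G$ and all windows with finite stabilizer, where $\kappa>0$ depends only on $G$ and its metric. So the growth rate of the complexity bounds the dimension of the internal group.
\end{Example}

\section{Combinatorics}\label{Sec:Comb}
This section contains the proof of Theorem~\ref{Thm:Sep}. Let $a$, $c$ and $t_0$ be as in \eqref{Eq:Adm}, and put $t_j:=16^{-j}t_0$ for $j\in\ZZ$. Note that $\sum_{i>j}t_i=t_j/15$. All distances refer to $\rho$.

We begin by constructing a large set of translates which has bounded geometry on every scale. The idea is to discard most points on the scales where $\rho$-balls grow very fast. We keep just enough of them to pay for the loss on the neighbouring scales.

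\begin{Lemma}[Doubling subsets]\label{Lem:Doubling}
Let $\ell:=\lceil16^{7a}/c\rceil$. For each integer $J\geq1$ there is a finite set $Z\subset N_{t_0}$ such that:
\begin{enumerate}
\item $\vert Z\vert\geq c\,16^{a(J-5)}$,
\item distinct points of $Z$ have distance in $[t_J/4,\,t_0/4]$,
\item for every $j\in\ZZ$, each subset of $Z$ of diameter at most $t_{j-1}$ is a union of at most $\ell$ sets of diameter at most $t_j$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Call a set a \emph{$j$-cluster} if all distances between distinct points lie in $I_j:=[t_j/2,\,t_{j-1}]$. Call $j$ \emph{rich} if $H$ contains a $j$-cluster with $\ell$ points. Choose a maximal family $b_1<\dots<b_m$ of rich indices in $[2,J]$ with gaps at least $3$; it may be empty. Set $b_0:=-2$ and $b_{m+1}:=J$.

For $1\leq i\leq m$ let $Q_i$ be a $b_i$-cluster with $\ell$ points. By right-invariance we may assume $e\in Q_i$. For $0\leq i\leq m$ with $b_{i+1}-b_i\geq7$, let $P_i$ be a maximal $t_{b_{i+1}-4}$-separated subset of the ball around $e$ of radius $t_{b_i+3}$. For the other $i$ let $P_i:=\{e\}$. By maximality and \eqref{Eq:Adm} in the first case, and trivially in the second,
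\begin{equation}\label{Eq:Net}
\vert P_i\vert\geq c\,16^{a(b_{i+1}-b_i-7)}.
\end{equation}

Consider the list of \emph{factors} $P_0,Q_1,P_1,\dots,Q_m,P_m$, from which we omit the $P_i$ of the second kind. To $P_i$ we attach the pair $(\sigma,\sigma')=(b_i+3,\,b_{i+1}-4)$, and to $Q_i$ the pair $(b_i-1,\,b_i)$. Then $1\leq\sigma\leq\sigma'\leq J$, the elements of a factor have distance at most $t_\sigma$ from $e$, and the factor is $t_{\sigma'}/2$-separated. Moreover the index $\sigma$ of each factor exceeds the index $\sigma'$ of the preceding one.

Let $Z$ be the set of products $\cdots x_3x_2x_1$, where $x_\nu$ lies in the $\nu$-th factor of the list. Suppose that two products $z,z'$ first differ in a factor with indices $(\sigma,\sigma')$, where they have the entries $x\neq x'$. The earlier entries cancel by right-invariance. The later entries move each point by at most $t_{\sigma'}/15$. Hence
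\begin{equation}\label{Eq:First}
\tfrac12\rho(x,x')\leq\rho(z,z')\leq\tfrac32\rho(x,x').
\end{equation}
Also $\rho(z)\leq t_0/15$ on $Z$. This proves (2) and shows that all products are distinct. Now \eqref{Eq:Net} and the choice of $\ell$ give (1):
\[
\vert Z\vert\geq\ell^mc^{m+1}16^{a(J-5-7m)}\geq c\,16^{a(J-5)}.
\]

In a set of diameter at most $t_{j-1}$, a maximal $t_j/2$-separated subset is a $j$-cluster. So for (3) it suffices to show that a $j$-cluster in $Z$ has at most $\ell$ points. This is clear if $j\leq1$, by (2), or if $j$ is not rich. Otherwise $j>J$, or $j$ is within distance $2$ of one of $b_1,\dots,b_m$. In both cases every $i\in\{0,\dots,m\}$ satisfies $j\leq b_i+2$ or $j\geq b_{i+1}-2$.

By \eqref{Eq:First}, two points which first differ in $P_i$ have distance in $[t_{b_{i+1}-4}/2,\,3t_{b_i+3}]$. By the last observation this interval is disjoint from $I_j$. Two points which first differ in $Q_i$ have distance in $[t_{b_i}/4,\,\frac32t_{b_i-1}]$. This meets $I_j$ only if $\vert j-b_i\vert\leq1$, which holds for at most one $i$. So the points of a $j$-cluster have pairwise different entries in a single factor $Q_i$, and there are at most $\ell$ of them.
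\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sep}]
Choose $J\geq1$ with $16^{-J}<t\leq16^{1-J}$, and let $Z$ be as in Lemma~\ref{Lem:Doubling}. Choose $Z_1\subset Z_2\subset\dots$ such that $Z_j$ is a maximal $t_j$-separated subset of $Z$. For $z\in Z$ fix $z_j\in Z_j$ with $\rho(z,z_j)<t_j$. Then $z_j=z$ for $j>J$.

For $1\leq j\leq J+2$, a \emph{test of level $j$ for $z$} is a pair $(z_j,y)$ with
\[
y\in Z_j,\qquad0<\rho(z_j,y)\leq7t_{j-1}.
\]
These points $y$ form a set of diameter at most $t_{j-2}$. By Lemma~\ref{Lem:Doubling}(3) it splits into at most $\ell^3$ sets of diameter at most $t_{j+1}$, each of which has at most one element. So $z$ has at most $\ell^3$ tests of each level. The tests depend only on $W$ and $t$.

Now let $w$ be an $r$-sample. For $x\in L$ define a second pseudometric on $Z$ by
\[
\rho_x(z,z'):=w\big((Wz\triangle Wz')x^{-1}\big)=\sum_\gamma w_\gamma\big\vert1_W(\gamma_Hxz^{-1})-1_W(\gamma_Hxz'^{-1})\big\vert.
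\]
If $\rho_x(z,z')>0$, then $\Pi_r(xz^{-1})\neq\Pi_r(xz'^{-1})$. We say that $z$ is \emph{good for $x$} if, for every $j$, we have $\vert\rho_x-\rho\vert\leq t_j$ on all tests of level $j$ for $z$.

\medskip
\noindent\textbf{Claim:} If $z\neq z'$ are both good for $x$, then $\rho_x(z,z')>0$.
\medskip

For $2\leq i\leq J+2$ we have $z_{i-1}\in Z_i$ and $\rho(z_i,z_{i-1})<17t_i$. So either $z_i=z_{i-1}$ or $(z_i,z_{i-1})$ is a test of level $i$, and in both cases $\rho_x(z_i,z_{i-1})\leq18t_i$. Summing over $i>j$ gives
\[
\rho_x(z,z_j)\leq\tfrac65t_j\qquad\text{for all }j\geq1,
\]
and likewise for $z'$. Choose $j$ with $6t_j\leq\rho(z,z')<6t_{j-1}$. By Lemma~\ref{Lem:Doubling}(2) we have $1\leq j\leq J+2$. Further $4t_j<\rho(z_j,z'_j)<7t_{j-1}$, so $(z_j,z'_j)$ is a test of level $j$ for $z$. Hence $\rho_x(z_j,z'_j)>3t_j$ and $\rho_x(z,z')>3t_j-\frac{12}5t_j>0$. This proves the claim.

\medskip
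Let $F\subset W$ be a union of at most $M$ of the $r$-acceptance domains. By the claim, every $x\in L$ satisfies
\[
\big\vert\{z\in Z\mid xz^{-1}\in F\}\big\vert\leq M+\big\vert\{z\in Z\mid z\text{ is not good for }x\}\big\vert.
\]
We integrate over $L$. Since $Fz\subset L$ and $\mu(Fz)=\mu(F)$, we obtain
\begin{equation}\label{Eq:Count}
\mu(F)\leq\frac{M\mu(L)}{\vert Z\vert}+\frac1{\vert Z\vert}\sum_{z\in Z}\mu\{x\in L\mid z\text{ is not good for }x\}.
\end{equation}
The first term is $O(Mt^a)$ by Lemma~\ref{Lem:Doubling}(1). A test $(z_j,y)$ of level $j$ defines the set $E=Wz_j\triangle Wy\subset L$, with $0<\mu(E)\leq112t_j$. By Chebyshev's inequality, the $x\in L$ for which this test fails have measure at most
\[
\frac{\mu(E)V_w(E)}{t_j^2}\leq\frac{112}{t_j}V_w(E).
\]
So the second term of \eqref{Eq:Count} is bounded by a combination of the numbers $V_w(E)$. Its coefficients are non-negative, do not depend on $w$, and have sum at most
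\[
112\,\ell^3\sum_{j=1}^{J+2}t_j^{-1}\ll\frac1t.
\]
We take these sets $E$ as the $E_i$ and the normalized coefficients as the $\theta_i$. Division by $\mu(W)$ completes the proof.
\end{proof}

\end{document}
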